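\documentclass[10pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm,amsfonts}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}

\newcommand{\bbC}{{\mathbb{C}}}
\newcommand{\bbR}{{\mathbb{R}}}
\newcommand{\bbZ}{{\mathbb{Z}}}
\newcommand{\fre}{{\mathfrak{e}}}
\newcommand{\calJ}{{\mathcal J}}
\newcommand{\calT}{{\mathcal T}}
\newcommand{\bdone}{{\boldsymbol{1}}}

\DeclareMathOperator{\imag}{Im}
\DeclareMathOperator*{\res}{Res}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\sg}{sg}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Spectral measures of perturbed periodic Jacobi operators]{Spectral Measures for Perturbations of Periodic Jacobi Operators: an Elementary Proof}
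\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short, self-contained proof is given of Kozhan's description of the spectral measures of exponentially decaying and finite range perturbations of periodic Jacobi operators. The condition on the coefficients and the condition on the measure are both shown to be equivalent to a quadratic equation for the $m$-function. The argument uses $2\times2$ transfer matrices and Cauchy's theorem, and it allows closed gaps. We also correct the normalization of the decay rate in the original statement.
\end{abstract}

\maketitle

\section{Introduction}\label{sIntro}

\subsection{Preliminaries}
Let $\calJ=(a_n,b_n)_{n=1}^\infty$ denote the Jacobi operator
\begin{equation*}
\calJ=\begin{pmatrix}
b_1&a_1&0&\\
a_1&b_2&a_2&\ddots\\
0&a_2&b_3&\ddots\\
&\ddots&\ddots&\ddots
\end{pmatrix}
\end{equation*}
on $\ell_2(\bbZ_+)$, where $a_n>0$ and $b_n\in\bbR$ are bounded. Let $\mu$ be its spectral measure for the first basis vector $\delta_1$, and let
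\begin{equation*}
m(z)=\int\frac{d\mu(x)}{x-z}
\end{equation*}
be its $m$-function. The operator is $p$-periodic if $a_{n+p}=a_n$ and $b_{n+p}=b_n$ for all $n$.

Throughout the paper,
\begin{equation*}
\fre=\bigcup_{j=1}^{g+1}[\alpha_j,\beta_j],\qquad \alpha_j<\beta_j<\alpha_{j+1},
\end{equation*}
is the essential spectrum of some periodic Jacobi operator. Its intervals are the bands, and their endpoints are the edges. The isospectral torus $\calT_\fre$ consists of all periodic Jacobi operators with essential spectrum $\fre$. We put
\begin{equation*}
r(z)=\prod_{j=1}^{g+1}(z-\alpha_j)(z-\beta_j).
\end{equation*}

We study the operators $\calJ$ that satisfy, for some $\calJ^\circ=(a_n^\circ,b_n^\circ)_{n=1}^\infty\in\calT_\fre$, either
\begin{equation}\tag{$P_R$}\label{exp}
\limsup_{n\to\infty}\left(|a_n-a_n^\circ|+|b_n-b_n^\circ|\right)^{1/2n}\le R^{-1}
\end{equation}
with $1<R\le\infty$ (exponentially decaying perturbations), or
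\begin{equation}\tag{$P_{f.r.}$}\label{ev}
a_n=a_n^\circ,\quad b_n=b_n^\circ\quad\text{for all large }n
\end{equation}
(finite range perturbations).

\subsection{Results overview}
Kozhan \cite[Thms 3.2, 3.3]{K} determined the spectral measures of both classes when all gaps are open, that is, when $p=g+1$. The density is $\sqrt{|r|}/|a|$, with $a$ analytic in an explicit domain or a polynomial, respectively. There are finitely many point masses, and those in the domain have positions and weights governed by $a$. We reprove these results as Theorems~\ref{sp} and~\ref{sp_fin}, with no assumption on the gaps.

One correction is needed. The domain in \cite{K} corresponds to measuring decay per period, whereas \eqref{exp} measures it per site. For $p>1$ and $R<\infty$, the number $R$ in the definition of that domain has to be read as $R^p$. Remark~1 after Theorem~\ref{sp_fin} shows that the statement is false otherwise.

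The proof passes through a third condition:
\begin{equation}\label{quad}
Am^2-2Bm+C=0,\qquad B^2-AC=r,
\end{equation}
where $A,B,C$ are analytic in the same domain or are polynomials. With $a=\pi A$, this is a restatement of the condition on $\mu$. In the direct problem, $A,B,C$ are read off from the limit of a telescoping sequence of $2\times2$ matrices. In the inverse problem, \eqref{quad} gives exact formulas for $a_{n+1}\cdots a_{n+p}$ and $b_{n+1}+\dots+b_{n+p}$ in terms of contour integrals, see \eqref{I} and \eqref{contour}. Orthogonality alone makes these integrals exponentially small. The existence of a periodic limit and the sharp rate of convergence therefore come from a single estimate.

Section~\ref{sPrelim} lists the textbook facts that we use. The theorems are stated and proved in Section~\ref{sSpectral}.

\subsection{Historical discussion}
For $p=1$ the problem was studied by Geronimo--Case \cite{GC} and Geronimo \cite{Ger}, and solved in terms of Jost functions by Damanik--Simon \cite{DS}; see also Geronimo--Iliev \cite{GI}. Finite range perturbations of periodic operators were treated by Geronimo--Van Assche \cite{GvA86} and Iantchenko--Korotyaev \cite{IK}.

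The only earlier proof of Theorem~\ref{sp} for $p>1$ that we know of is spread over three papers. In \cite{Kjost} the Damanik--Simon theory is extended to block Jacobi operators. In \cite{Kmerom} it is applied to $\Delta(\calJ)$, where $\Delta$ is the discriminant, by means of the Magic Formula of Damanik--Killip--Simon \cite{DKS}, and the outcome is converted into a criterion for $m$ on a hyperelliptic surface. In \cite{K} that criterion is translated into a description of $\mu$. Kozhan \cite{Kfin} later found a more direct proof of Theorem~\ref{sp_fin}. It uses degrees of meromorphic functions on the compact surface and the description of $\calT_\fre$ by minimal Herglotz functions. It covers all finite gap sets, which we do not, but not exponential decay. The proof below needs no block operators, Jost functions, Riemann surfaces, or structure theory of $\calT_\fre$, and it relies on no result of these papers.

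Several ideas are borrowed. The sign count in Lemma~\ref{lemSign} is from \cite{K}. Writing a recurrence coefficient as an integral and estimating it by orthogonality is the strategy of Nevai--Totik \cite{NT} on the unit circle. Recovering products of $a$'s and sums of $b$'s from the two outer diagonals of $\Delta(\calJ)$ is a device of \cite{DKS}. Our telescoping sequence is a matrix variant of shifted Tur\'an determinants, see Geronimo--Van Assche \cite{GvA91} and \'Swiderski--Trojan \cite{SwT}. The link between periodic continued fractions and quadratic equations with polynomial coefficients is classical, see Peherstorfer \cite{Peh} and \cite[Chapt 5]{Simon}. Lemma~\ref{lemDecay} is a standard estimate in Pad\'e approximation, cf.\ \cite[Chapt 6]{StT}.

\section{Preliminaries}\label{sPrelim}

We call $f$ real-analytic if it is analytic and $f(\bar z)=\overline{f(z)}$. We write $\sqrt r$ for the branch on $\bbC\setminus\fre$ that is positive on $(\beta_{g+1},\infty)$, and we put $\sg_\fre=(-1)^{g+1-k}$ on $(\alpha_k,\beta_k)$. Then
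\begin{equation}\label{sqrt}
\sqrt r(x\pm i0)=\pm i\sg_\fre(x)\sqrt{|r(x)|},\qquad x\in\Int(\fre),
\end{equation}
where $\Int$ is the interior in $\bbR$. On the interval of $\bbR\setminus\fre$ directly to the right of a band, $\sqrt r$ has the sign that $\sg_\fre$ has on that band. Directly to the left, it has the opposite sign.

\subsection{Orthogonal polynomials}
Let $p_n$ be the orthonormal polynomials of $\mu$, so that $p_n(\calJ)\delta_1=\delta_{n+1}$. The functions of the second kind are
\begin{equation}\label{u}
u_n(z)=\int\frac{p_n(x)}{x-z}\,d\mu(x)=p_n(z)m(z)+q_n(z),
\end{equation}
where $q_n(z)=\int\frac{p_n(x)-p_n(z)}{x-z}\,d\mu(x)$ is a polynomial. For $z\notin\sigma(\calJ)$, Bessel's inequality gives $u_n(z)\to0$ as $n\to\infty$. For fixed $n$ and $z\to\infty$ we have, using orthogonality,
\begin{equation}\label{infty}
p_n(z)\sim\frac{z^n}{a_1\cdots a_n},\qquad u_n(z)\sim-\frac{a_1\cdots a_n}{z^{n+1}}.
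\end{equation}
The three-term recurrence for $p_n$ gives
\begin{equation}\label{transfer}
\begin{pmatrix}u_n\\a_nu_{n-1}\end{pmatrix}=L_n\cdots L_1\begin{pmatrix}m\\-1\end{pmatrix},
\qquad
L_n=\frac1{a_n}\begin{pmatrix}z-b_n&-1\\a_n^2&0\end{pmatrix},\quad\det L_n=1.
\end{equation}

\subsection{Periodic Jacobi operators}\label{ssPeriodic}
Take any operator in $\calT_\fre$. Let $p$ be its period, $M$ the product $L_p\cdots L_1$ formed from its coefficients, and
\begin{equation*}
\Delta(z)=\tr M(z)=\kappa\,(z^p-\theta z^{p-1}+\dots),\qquad\kappa>0,
\end{equation*}
its discriminant. We need two facts from Floquet theory (see \cite[Chapt 5]{Simon} or \cite[Chapt 7]{Teschl}):
\begin{itemize}
\item $\{z\in\bbC:\Delta(z)\in[-2,2]\}=\fre$.
\item The edges are simple zeros of $\Delta^2-4$. Any other zero (a closed gap) is double, and $M=\pm\bdone$ there.
\end{itemize}
Thus $\Delta^2-4=4h^2r$, where $h$ is a real polynomial with positive leading coefficient and with simple zeros at the closed gaps. If all gaps are open, $h$ is a constant. It follows that
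\begin{equation}\label{X}
X=\frac1h\Big(M-\frac\Delta2\,\bdone\Big)\quad\text{has real polynomial entries,}\quad\tr X=0,\quad\det X=-r.
\end{equation}
On $\bbC\setminus\fre$ the eigenvalues of $M$ are
\begin{equation}\label{lambda}
\lambda^{\pm1}=\tfrac12\Delta\pm h\sqrt r,\qquad|\lambda|>1,\qquad\lambda\sim\kappa z^p\quad(z\to\infty),
\end{equation}
and on $\fre$ they have modulus $1$. Hence $G=\frac1p\log|\lambda|$, extended by $0$ to $\fre$, is the Green function of $\bbC\setminus\fre$ with pole at $\infty$. In particular it depends on $\fre$ only. The spectral radius of $M(z)$ is $e^{pG(z)}$ for every $z\in\bbC$.

\begin{definition}\label{domain}
For $1<R\le\infty$, let $\Omega_R=\{z\in\bbC:G(z)<\log R\}$.
\end{definition}

So $\Omega_\infty=\bbC$, and for $R<\infty$ the set $\Omega_R$ is the preimage under $\Delta$ of the inside of the ellipse $\{\zeta+\zeta^{-1}:|\zeta|=R^p\}$. By the minimum principle, every component of $\Omega_R$ contains a band, and so is symmetric about $\bbR$.

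Say that an edge $e$ is \emph{visible} from a real point $E\in\Omega_R\setminus\fre$ if the open interval between them lies in $\Omega_R\setminus\fre$. At least one edge is visible from each such $E$. Indeed, on $\bbR\setminus\fre$ the function $G$ increases with $|\Delta|$. All zeros of $\Delta$ lie in $\fre$, so $\log|\Delta|$ is concave on each gap and monotone on the two outer half-lines.

\section{Spectral measures}\label{sSpectral}

\subsection{Statements}
The following is \cite[Def 3.1]{K}, rephrased for the situation in which it is used.

\begin{definition}\label{OI}
Let $a$ be real-analytic in $\Omega_R$, and let $E_1,\dots,E_N\in\bbR\setminus\fre$, where each $E_j\in\Omega_R$ is a simple zero of $a$. The $E_j$ \emph{oddly interlace} with the other real zeros of $a$ on $\Omega_R$ if, for each $E_j\in\Omega_R$ and each edge $e$ visible from it, $a$ has an even number of zeros between $e$ $($included$)$ and $E_j$ $($excluded$)$, counted with multiplicity.
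\end{definition}

\begin{theorem}\label{sp}
Let $1<R\le\infty$. For a Jacobi operator $\calJ$ the following are equivalent:
\begin{itemize}
\item[$(P_R)$] $\calJ$ satisfies \eqref{exp} for some $\calJ^\circ\in\calT_\fre$.
\item[$(Q_R)$] $\sigma_{ess}(\calJ)=\fre$, and there are real-analytic functions $A,B,C$ in $\Omega_R$ such that \eqref{quad} holds in $\Omega_R\setminus\sigma(\calJ)$.
\item[$(S_R)$] The spectral measure of $\calJ$ is
\begin{equation}\label{meas}
d\mu(x)=\frac{\sqrt{|r(x)|}}{|a(x)|}\,1_{x\in\fre}\,dx+\sum_{j=1}^Nw_j\delta_{E_j},
\end{equation}
with $N<\infty$, distinct $E_j\in\bbR\setminus\fre$, and $w_j>0$, where
\begin{itemize}
\item[$(S_a)$] $a$ is real-analytic in $\Omega_R$, and $\sgn a=\sg_\fre$ on $\Int(\fre)$;
\item[$(S_b)$] each $E_j\in\Omega_R$ is a simple zero of $a$, and the $E_j$ oddly interlace with the other real zeros of $a$ on $\Omega_R$;
\item[$(S_c)$] $w_j=2\pi\big|\res_{z=E_j}\sqrt r(z)/a(z)\big|$ for each $E_j\in\Omega_R$.
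\end{itemize}
\end{itemize}
\end{theorem}

\begin{theorem}\label{sp_fin}
For a Jacobi operator $\calJ$ the following are equivalent:
\begin{itemize}
\item[$(P_{f.r.})$] $\calJ$ satisfies \eqref{ev}, that is, $(a_n,b_n)_{n=s}^\infty\in\calT_\fre$ for some $s$.
\item[$(Q_{f.r.})$] $(Q_\infty)$ holds with polynomials $A,B,C$.
\item[$(S_{f.r.})$] $(S_\infty)$ holds with a polynomial $a$.
\end{itemize}
\end{theorem}

\begin{remarks}
1. The domain $\mathcal E_R$ of \cite[Def 2.4]{K} is built from the ellipse with $|\zeta|=R$, so $\mathcal E_R=\Omega_{R^{1/p}}$. By Theorem~\ref{sp}, the spectral condition on $\mathcal E_R$ is equivalent to $(P_{R^{1/p}})$. For $p=1$, for $R=\infty$, and in Theorem~\ref{sp_fin}, this changes nothing. In the remaining cases \eqref{exp} still implies the spectral condition on $\mathcal E_R$, but the converse fails: the operator with $a_n=a_n^\circ$ and $b_n=b_n^\circ+R^{-2n/p}$ satisfies $(P_{R^{1/p}})$ and not \eqref{exp}.

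2. In $(Q_R)$ and $(Q_{f.r.})$ we may and always will assume that
\begin{equation}\label{BC}
B=Am-\sqrt r,\qquad C=m\,(Am-2\sqrt r).
\end{equation}
Indeed, \eqref{quad} gives $(Am-B)^2=r$. If $U$ is a component of $\Omega_R$, then $U\setminus\fre$ is connected and $m$ is meromorphic there, so $Am-B=\pm\sqrt r$ with one sign throughout $U\setminus\fre$. If the sign is minus, replace $A,B,C$ by $-A,-B,-C$ on $U$. The second formula is then $C=2Bm-Am^2$. Conversely, \eqref{BC} implies \eqref{quad}.
\end{remarks}

We first combine $(S_b)$ and $(S_c)$ into one equation.

\begin{lemma}\label{lemSign}
Assume \eqref{meas} and $(S_a)$. Then $(S_b)$ and $(S_c)$ together are equivalent to
\begin{equation}\label{weights}
\lim_{z\to E_j}a(z)m(z)=2\pi\sqrt r(E_j)\quad\text{for each }E_j\in\Omega_R.
\end{equation}
\end{lemma}

\begin{proof}
Near $E_j$ we have $m(z)\sim-w_j/(z-E_j)$. So \eqref{weights} says that $E_j$ is a simple zero of $a$ and $w_j=-2\pi c_j$, where $c_j=\res_{E_j}\sqrt r/a$. As $w_j>0$, it remains to see that the interlacing condition at $E_j$ is equivalent to $c_j<0$.

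Let $e$ be any edge visible from $E_j$, and let $\nu$ be the number of zeros counted in Definition~\ref{OI}. We use $(S_a)$ and the signs of $\sqrt r$ listed after \eqref{sqrt}. If $e<E_j$, then $\sqrt r/a$ has sign $(-1)^\nu$ just to the left of $E_j$. If $e>E_j$, then it has sign $-(-1)^\nu$ just to the right of $E_j$. In both cases $\sgn c_j=-(-1)^\nu$.
\end{proof}

\subsection{Direct spectral problem}

\begin{proof}[Proof of $(P_R)\Rightarrow(Q_R)$]
Weyl's theorem gives $\sigma_{ess}(\calJ)=\fre$. Let $p$, $M$, $X$ be those of $\calJ^\circ$. From the coefficients of $\calJ$ form
\begin{equation*}
M_k=L_{kp}\cdots L_{(k-1)p+1},\qquad T_k=M_k\cdots M_1,\qquad X_k=T_k^{-1}XT_k.
\end{equation*}
Since $X$ commutes with $M$,
\begin{equation}\label{telescope}
X_k-X_{k-1}=T_k^{-1}\big(X(M_k-M)-(M_k-M)X\big)T_{k-1}.
\end{equation}

Fix $z_0\in\Omega_R$ and numbers $e^{G(z_0)}<\rho<\rho_1<R$. By \eqref{exp}, $M_k-M=O(\rho_1^{-2kp})$ uniformly near $z_0$. The spectral radius of $M(z_0)$ is less than $\rho^p$, so $\|M(z_0)\|<\rho^p$ for a suitable norm on $\bbC^2$. Then $\|M_k(z)\|\le\rho^p$ for all large $k$ and all $z$ near $z_0$. Hence $T_k=O(\rho^{kp})$ there, and the same holds for $T_k^{-1}$ because $\det T_k=1$. So \eqref{telescope} is $O\big((\rho/\rho_1)^{2kp}\big)$, and $X_k$ converges locally uniformly in $\Omega_R$. By \eqref{X}, the limit has the form
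\begin{equation*}
X_\infty=\begin{pmatrix}B&C\\-A&-B\end{pmatrix},\qquad B^2-AC=r,
\end{equation*}
with real-analytic entries.

Now let $z\in\Omega_R\setminus\sigma(\calJ)$ and $v=(m,-1)^T$. By \eqref{transfer} and $u_n(z)\to0$, we have $T_kv\to0$. Using $\det T_k=1$ again,
\begin{equation*}
Am^2-2Bm+C=\det(X_\infty v,\,v)=\lim_{k\to\infty}\det(XT_kv,\,T_kv)=0.\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of $(Q_R)\Rightarrow(S_R)$]
On $\Int(\fre)$ we have $AC=B^2-r>0$, so $A\ne0$ there. If $A$ vanishes at an edge, then so does $B$. In that case the zero of $AC=B^2-r$ is simple, and hence so is the zero of $A$.

By \eqref{BC}, $m=(B+\sqrt r)/A$. Thus $m=O(|z-e|^{-1/2})$ at each edge $e$, so $\mu(\{e\})=0$. Eigenvalues in $\Omega_R\setminus\fre$ are zeros of $A$, so they cannot accumulate at $\fre$. As $\sigma_{ess}(\calJ)=\fre$, the set $\sigma(\calJ)\setminus\fre$ is finite. Further, $m$ extends continuously from the upper half-plane to $\Int(\fre)$. By Stieltjes inversion and \eqref{sqrt}, $\mu$ is absolutely continuous there with density
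\begin{equation*}
\frac1\pi\imag m(x+i0)=\frac{\sg_\fre(x)\sqrt{|r(x)|}}{\pi A(x)}.
\end{equation*}
This is nonnegative, so \eqref{meas} and $(S_a)$ hold with $a=\pi A$. Finally, at $E_j\in\Omega_R$ the function $m$ has a pole, while $C=m(Am-2\sqrt r)$ does not. This forces \eqref{weights}, and Lemma~\ref{lemSign} gives $(S_b)$ and $(S_c)$.
\end{proof}

\subsection{Inverse spectral problem}

\begin{proof}[Proof of $(S_R)\Rightarrow(Q_R)$]
By \eqref{meas}, $\sigma_{ess}(\calJ)=\fre$. Put $A=a/\pi$ and define $B$ and $C$ by \eqref{BC}. They are real-analytic in $\Omega_R\setminus\sigma(\calJ)$ and satisfy \eqref{quad}. The poles $E_j\in\Omega_R$ of $m$ are simple, so by \eqref{weights} they are removable singularities of $B$ and $C$. It remains to extend $B$ and $C$ across $\fre$.

By $(S_a)$, the zeros of $A$ on $\fre$ can only be at the edges, and they are simple because $\mu$ is finite. Let $U$ be a thin, smoothly bounded neighborhood of $\fre$ such that $\overline U\subset\Omega_R$ and $\overline U\setminus\fre$ contains no zero of $A$, hence no $E_j$. Then $r/A$ is analytic in $U$. The function $f=\sqrt r/A$ is analytic in $\overline U\setminus\fre$ and is $O(|z-e|^{-1/2})$ at each edge $e$. So Cauchy's formula and \eqref{sqrt} give
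\begin{equation*}
f(z)=\frac1{2\pi i}\oint_{\partial U}\frac{f(t)\,dt}{t-z}+\int_\fre\frac{\sqrt{|r(x)|}}{|a(x)|}\,\frac{dx}{x-z},\qquad z\in U\setminus\fre.
\end{equation*}
Comparing with \eqref{meas}, we see that $F=m-f$ extends analytically to $U$. Therefore so do $B=AF$ and $C=AF^2-r/A$.
\end{proof}

For the last implication, fix any operator in $\calT_\fre$ and let $p,\Delta,\kappa,\theta,h,\lambda$ be as in Subsection~\ref{ssPeriodic}. From the coefficients of $\calJ$ form
\begin{equation*}
t_n=\kappa\,a_{n+1}\cdots a_{n+p},\qquad s_n=b_{n+1}+\dots+b_{n+p}-\theta,
\end{equation*}
so that
\begin{equation}\label{shift}
a_{n+p}/a_n=t_n/t_{n-1},\qquad b_{n+p}-b_n=s_n-s_{n-1}.
\end{equation}
Write $[f]$ for the coefficient of $z^{-1}$ in the Laurent series of $f$ at $\infty$, and put
\begin{equation*}
I_{n,k}=\big[\,h\sqrt r\,(p_nu_k+p_ku_n)\,\big].
\end{equation*}

\begin{lemma}\label{lemI}
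For every Jacobi operator $\calJ$ and every $n\ge0$,
\begin{equation}\label{I}
I_{n,n+p}=\frac1{t_n}-t_n,\qquad I_{n,n+p-1}=-\frac{t_ns_n}{a_{n+p}}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{u}, $[Fu_k]=-\int Fp_k\,d\mu$ for any polynomial $F$. Since $h\sqrt r=\frac12\Delta-\lambda^{-1}$,
\begin{equation*}
I_{n,k}=-\int\Delta\,p_np_k\,d\mu-\big[\lambda^{-1}(p_nu_k+p_ku_n)\big].
\end{equation*}
The integral is $\langle\delta_{n+1},\Delta(\calJ)\delta_{k+1}\rangle$. As $\calJ$ is tridiagonal, it equals $t_n$ for $k=n+p$, and $\kappa\,a_{n+1}\cdots a_{n+p-1}\,s_n$ for $k=n+p-1$. By \eqref{infty} and \eqref{lambda}, the function in brackets is $-t_n^{-1}z^{-1}+O(z^{-2})$ for $k=n+p$, and $O(z^{-2})$ for $k=n+p-1$.
\end{proof}

\begin{lemma}\label{lemDecay}
Suppose $\sigma(\calJ)=\fre\cup\{E_1,\dots,E_N\}$ with distinct $E_j\notin\fre$. Then $u_n(z)=O(e^{-nG(z)})$ uniformly on compact subsets of $\bbC\setminus\sigma(\calJ)$, and $p_n(E_j)=O(e^{-nG(E_j)})$.
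\end{lemma}

\begin{proof}
Let $W(z)=\prod_j(z-E_j)$. For $n\ge N$ let $d=\lfloor(n-N)/p\rfloor$ and $Y=\lambda^d+\lambda^{-d}$. Then $Y$ is a (Chebyshev) polynomial of degree $d$ in $\Delta=\lambda+\lambda^{-1}$, and $|Y|\le2$ on $\fre$. Since $\deg WY\le n$, the quotient $\frac{(WY)(x)-(WY)(z)}{x-z}$ is orthogonal to $p_n$. Since $W$ vanishes at the point masses, we get
\begin{equation*}
|W(z)Y(z)u_n(z)|=\bigg|\int_\fre\frac{W(x)Y(x)p_n(x)}{x-z}\,d\mu(x)\bigg|\le\frac{2\max_\fre|W|}{\dist(z,\fre)}.
\end{equation*}
On a compact subset of $\bbC\setminus\fre$ we have $|Y|\ge\frac12|\lambda|^d\ge\frac12e^{(n-N-p)G}$ for large $n$, so $Wu_n=O(e^{-nG})$ there. This gives both claims, because the value of $Wu_n$ at $E_j$ is $-\mu(\{E_j\})W'(E_j)p_n(E_j)$.
\end{proof}

\begin{proof}[Proof of $(Q_R)\Rightarrow(P_R)$]
We have already shown that $(Q_R)$ implies \eqref{meas}, so Lemma~\ref{lemDecay} applies. Substituting $u_n=p_nm+q_n$ and using \eqref{BC}, we obtain the key identity
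\begin{equation}\label{key}
Au_nu_k-\sqrt r\,(p_nu_k+p_ku_n)=Aq_nq_k+B(p_nq_k+p_kq_n)+Cp_np_k.
\end{equation}
Its right-hand side is analytic in all of $\Omega_R$.

Take $1<\rho<R$ such that $\partial\Omega_\rho=\{G=\log\rho\}$ avoids the $E_j$ and the critical points of $\Delta$. This excludes finitely many $\rho$, and $\partial\Omega_\rho$ is then a finite union of smooth closed curves. Write $I_{n,k}$ as an integral over a large circle and move the contour to $\partial\Omega_\rho$, collecting the residues at the $E_j$ that are crossed. By \eqref{key} and Cauchy's theorem in $\Omega_\rho$, the integrand may then be replaced by $hAu_nu_k$. Thus
\begin{equation}\label{contour}
I_{n,k}=\frac1{2\pi i}\oint_{\partial\Omega_\rho}hA\,u_nu_k\,dz-2\sum_{E_j\notin\Omega_\rho}w_j\,\big(h\sqrt r\,p_np_k\big)(E_j).
\end{equation}
We have $G\ge\log\rho$ on the contour and at each $E_j$ in the sum. So Lemma~\ref{lemDecay} gives $I_{n,k}=O(\rho^{-n-k})$.

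Now $|t-1|\le|t-t^{-1}|$ for $t>0$, and the $a_n$ are bounded. Hence Lemma~\ref{lemI} yields
\begin{equation*}
t_n=1+O(\rho^{-2n}),\qquad s_n=O(\rho^{-2n}).
\end{equation*}
By \eqref{shift}, both $\log a_{n+p}-\log a_n$ and $b_{n+p}-b_n$ are $O(\rho^{-2n})$. Summing geometric series, we see that the $p$-periodic limits
\begin{equation*}
a_n^\circ=\lim_{j\to\infty}a_{n+jp}>0,\qquad b_n^\circ=\lim_{j\to\infty}b_{n+jp}
\end{equation*}
exist and satisfy $|a_n-a_n^\circ|+|b_n-b_n^\circ|=O(\rho^{-2n})$. By Weyl's theorem, $(a_n^\circ,b_n^\circ)_{n=1}^\infty$ has essential spectrum $\fre$, so it lies in $\calT_\fre$. Letting $\rho\uparrow R$ gives \eqref{exp} and completes the proof of Theorem~\ref{sp}.
\end{proof}

\subsection{Finite range perturbations}

\begin{proof}[Proof of Theorem~\ref{sp_fin}]
We follow the four implications above with $R=\infty$.

Under $(P_{f.r.})$ we have $M_k=M$ for large $k$. By \eqref{telescope}, $X_\infty=X_k$ for large $k$, so $A,B,C$ are polynomials. Under $(Q_{f.r.})$, the function $a=\pi A$ is a polynomial. Under $(S_{f.r.})$, the entire functions $B$ and $C$ of \eqref{BC} have polynomial growth, so they are polynomials.

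Finally, under $(Q_{f.r.})$ the right-hand side of \eqref{key} is a polynomial, so $I_{n,k}=[hAu_nu_k]$. By \eqref{infty} this vanishes when $n+k\ge\deg(hA)$. Lemma~\ref{lemI} then gives $t_n=1$ and $s_n=0$ for large $n$. By \eqref{shift}, some tail $(a_n,b_n)_{n=s}^\infty$ is periodic. Its essential spectrum is that of $\calJ$, namely $\fre$, so $(P_{f.r.})$ holds.
\end{proof}

\end{document}
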